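\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title[Complete K\"ahler metrics]{Complete K\"ahler metrics on Zariski open sets of noncompact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{complete K\"ahler metrics, weakly pseudoconvex spaces, harmonic forms, injectivity theorems}
\subjclass[2020]{Primary 32Q15; Secondary 32C15, 32L20, 32W05.}

\newcommand{\db}{\bar\partial}
\newcommand{\dd}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\sq}[1]{\sqrt{-1}\,\partial #1\wedge\bar\partial #1}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Nak}{\mathrm{Nak}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Hb}{\overline H{}^{n,q}_{(2)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
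\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove that the complement of any closed analytic subset of a complete K\"ahler manifold carries a complete K\"ahler metric, and that so does the regular locus of any weakly pseudoconvex K\"ahler space. This removes the relative compactness from a theorem of Demailly and answers two questions of Watanabe. The new metric differs from a given complete metric by an arbitrarily small potential. As an application, we obtain injectivity and hard Lefschetz theorems for reduced $L^2$ cohomology on complete K\"ahler spaces, with hermitian metrics that may be singular along an analytic set.
\end{abstract}

\maketitle
\tableofcontents

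\section{Introduction}

Grauert \cite{G} showed that the complement of an analytic subset of a Stein manifold has a complete K\"ahler metric. In 1982, Demailly obtained the following result, which is the usual justification for applying $L^2$ methods on a Zariski open set.

\begin{thm}[{\cite[Th\'eor\`eme 1.5]{D1}}]\label{dem}
Let $X$ be a K\"ahler manifold and let $A$ be a closed analytic subset of $X$. If $\Omega\Subset X$ is a relatively compact open set which has a complete K\"ahler metric, then $\Omega\setminus A$ has a complete K\"ahler metric.
\end{thm}

On a weakly pseudoconvex manifold, Theorem \ref{dem} applies to the sublevel sets of an exhaustion function, but it says nothing about $X\setminus A$ itself. Watanabe \cite[Remark 4.8 and Conjecture 4.9]{W} asked whether this restriction is really needed:
\begin{itemize}
\item Is there a weakly pseudoconvex K\"ahler space $X$ such that $X_{\reg}$ has no complete K\"ahler metric?
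\item Is there a weakly pseudoconvex K\"ahler manifold $X$ with an analytic subset $A$ such that $X\setminus A$ has no complete K\"ahler metric?
\end{itemize}
We show that there are no such examples. Our main theorem needs neither compactness nor pseudoconvexity. Its terminology is explained in Section \ref{sec2}.

\begin{thm}[Main Theorem]\label{main}
Let $X$ be a reduced complex space, let $Y\subset X_{\reg}$ be an open set, and let $\omega$ be a K\"ahler form on $Y$. Assume the following conditions.
\begin{itemize}
\item[(i)] $\omega$ is locally bounded below on $X$.
\item[(ii)] Every point of $\partial Y$ has an open neighborhood $U$ in $X$ with finitely many continuous plurisubharmonic functions $u_a:U\cap Y\to(-\infty,0)$ such that
$$
\sum_a\bigl|\log(-u_a(y))\bigr|\to\infty
$$
whenever $y\in U\cap Y$ tends to a point of $U\cap\partial Y$.
\end{itemize}
Then, for every continuous function $\varepsilon:X\to(0,\frac12]$, there is a smooth function $\varphi$ on $Y$ with the following properties.
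\begin{itemize}
\item[(1)] $0\leq\varphi\leq\varepsilon$.
\item[(2)] $\omega':=\omega+\dd\varphi\geq(1-\varepsilon)\omega$.
\item[(3)] Every path in $Y$ which converges to a point of $\partial Y$ has infinite $\omega'$-length.
\end{itemize}
We can take $\varphi=0$ outside any given neighborhood of $\partial Y$. If $\omega$ is complete over $X$, then $\omega'$ is a complete K\"ahler metric on $Y$.
\end{thm}

Condition (ii) holds for complements of analytic sets, with $u\to-\infty$, and for locally hyperconvex open sets, with $u\to0$. It is stable under finite intersections. The following corollary answers both questions.

\begin{cor}\label{main-cor}
Let $X$ be a reduced complex space and let $A$ be a closed analytic subset containing $\Sing X$. Then $X\setminus A$ has a complete K\"ahler metric in each of the following cases.
\begin{itemize}
\item[(a)] $X$ is a complete K\"ahler manifold.
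\item[(b)] $X$ is a weakly pseudoconvex K\"ahler space.
\item[(c)] $X$ is weakly pseudoconvex and has a K\"ahler current which is smooth on $X\setminus A$.
\end{itemize}
In particular, the regular locus of a weakly pseudoconvex K\"ahler space has a complete K\"ahler metric.
\end{cor}

Let us explain where compactness was used before.

\begin{say}[The compact construction]
One starts with a global quasi-plurisubharmonic function $\psi$ with logarithmic poles along $A$. Compactness gives $\dd\psi\geq-C\omega$. One then adds the complex Hessian of a convex function of $\psi$ to a large multiple of $\omega$. Fujino \cite[Section 3]{F} uses the function $1/\log(-\psi)$. Because this potential is bounded, he can represent cohomology classes on $X$ by harmonic forms on $X\setminus A$ and apply Enoki's argument \cite{E} to them.

The first step can fail on a weakly pseudoconvex manifold. In Example \ref{ex}, no such $\psi$ exists for any K\"ahler form $\omega$. Blowing up $A$ does not help there, since the blow-up is not K\"ahler.
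\end{say}

\begin{say}[Idea of the proof]
We reverse the order of the two steps. We first make bounded potentials locally, by a variant of Fujino's function, and glue them afterwards. Once it has been exponentiated, a bounded potential can be cut off at the cost of a bounded negative term. Completeness along $\partial Y$ survives multiplication by any positive constant. So each local piece may have its own small coefficient, and the negative terms can be summed.
\end{say}

Theorem \ref{main} gives no control on the curvature of $\omega'$. The bound on the potential is nevertheless enough to compare $L^2$ cohomology for $\omega$ and $\omega'$.

Section \ref{sec2} contains definitions and standard facts. We prove Theorem \ref{main} and Corollary \ref{main-cor} in Section \ref{sec3}, which ends with the example mentioned above. In Section \ref{sec4}, we extend the $L^2$ existence theorem, the Enoki--Fujino injectivity theorem, and the hard Lefschetz theorem for $(n,q)$-forms to Zariski open subsets of complete K\"ahler spaces.

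\section{Preliminaries}\label{sec2}

All complex spaces are reduced and second countable. A \emph{path} in a manifold $Y$ is a piecewise $C^1$ map $[0,1)\to Y$.

\begin{say}[Metrics]
Let $X$ be a complex space. A function on $X$ is \emph{smooth} if it is locally the restriction of a smooth function under an embedding into some $\mathbb C^N$. Given such an embedding, we write $\beta$ for the restriction of $\dd|z|^2$.
\end{say}

\begin{defn}
Let $Y\subset X_{\reg}$ be open and let $\omega$ be a K\"ahler form on $Y$. We say that $\omega$ is \emph{locally bounded below on $X$} if every point of $X$ has an embedded neighborhood $U$ such that $\omega\geq c\beta$ on $U\cap Y$ for some $c>0$. We say that $\omega$ is \emph{complete over $X$} if every path in $Y$ of finite $\omega$-length converges in $X$.
\end{defn}

The first condition holds for the restriction of a K\"ahler form on $X$. It also holds for the restriction of a \emph{K\"ahler current} which is smooth on $Y$. Here a K\"ahler current is a closed $(1,1)$-current which locally dominates a positive multiple of $\beta$. When $Y=X$, the second condition is ordinary completeness.

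Suppose that $\omega$ is locally bounded below on $X$ and that $\eta$ is a real smooth function on $X$ with compact support. Then there is a constant $C$ such that
\begin{equation}\label{cut}
\sq{\eta}\leq C\omega,\qquad -C\omega\leq\dd\eta\leq C\omega\qquad\text{on }Y.
\end{equation}

The space $X$ is \emph{weakly pseudoconvex} if it has a smooth plurisubharmonic (psh) exhaustion function $\Psi$. We may assume $\Psi\geq0$.

\begin{lem}\label{wp}
Let $X$ be weakly pseudoconvex and let $\omega$ be locally bounded below on $X$. Then $\omega+\dd\Psi^2$ is locally bounded below on $X$ and complete over $X$.
\end{lem}

\begin{proof}
This form dominates $\omega+2\sq{\Psi}$. So $\Psi$ is bounded along a path of finite length, and the path has a cluster point $p\in X$. Since $\omega\geq c\beta$ near $p$, the path crosses each small spherical shell around $p$ only finitely many times. Hence it converges to $p$.
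\end{proof}

We use Richberg's theorem in the following form. It is not needed for Corollary \ref{main-cor}, where the functions $u_a$ are already smooth.

\begin{lem}[{\cite{R}, \cite[Lemma 2.15]{D2}}]\label{rich}
Let $u$ be a continuous psh function on a complex manifold with a hermitian metric $\beta$, and let $\delta$ be a positive continuous function. Then there is a smooth function $\tilde u$ such that $u\leq\tilde u\leq u+\delta$ and $\dd\tilde u\geq-\delta\beta$.
\end{lem}

\begin{say}[$L^2$ cohomology]
Let $(Y,\omega)$ be an $n$-dimensional K\"ahler manifold and let $(E,h)$ be a hermitian holomorphic vector bundle on $Y$. The domain of $\db$ consists of the $L^2$ forms $u$ whose distributional derivative $\db u$ is $L^2$. The \emph{reduced $L^2$ cohomology} is
$$
\Hb(Y,E;\omega)=\operatorname{Ker}\db\big/\overline{\operatorname{Im}\db}
$$
in bidegree $(n,q)$.

If $\omega_1\leq c\,\omega_2$, then simultaneous diagonalization shows that every $E$-valued $(n,q)$-form satisfies
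\begin{equation}\label{mono}
|u|^2_{\omega_2}\,dV_{\omega_2}\leq c^q\,|u|^2_{\omega_1}\,dV_{\omega_1}.
\end{equation}

Let $D'+\db$ be the Chern connection, let $\Theta(E)$ be its curvature, and let $\Lambda$ be the adjoint of $\omega\wedge\cdot\,$. For a smooth $(n,q)$-form $u$ with compact support, Nakano's identity reads
\begin{equation}\label{nak}
\|\db u\|^2+\|\db^*u\|^2=\|D'^*u\|^2+\lla\sqrt{-1}\Theta(E)\Lambda u,u\rra.
\end{equation}
The integrand of the last term is nonnegative when $\sqrt{-1}\Theta(E)\geq_{\Nak}0$.

If $\omega$ is complete, there are compactly supported smooth functions $0\leq\rho_k\leq1$ with $|d\rho_k|\leq1/k$ which are eventually equal to $1$ on each compact set. In that case the formal and Hilbert adjoints of $\db$ agree, and compactly supported smooth forms are dense in $\Dom\db\cap\Dom\db^*$ for the graph norm. Each reduced class then has a unique harmonic representative, which is smooth. See \cite[Sections 3 and 4]{D1} for these facts.
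\end{say}

\section{Proof of the main theorem}\label{sec3}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with the local potentials.

\begin{claim}\label{local}
Every point of $\partial Y$ has an open neighborhood $U$ with a smooth function $f$ on $U\cap Y$ such that
\begin{equation}\label{self}
0\leq f\leq1,\qquad \dd f\geq\sq{f},
\end{equation}
and such that every path in $U\cap Y$ converging to a point of $U\cap\partial Y$ has infinite length with respect to $\dd f$.
\end{claim}

\begin{proof}[Proof of Claim]
For $t<0$, we put
$$
\chi(t)=\int_{-\infty}^t\frac{(t-r)\,dr}{r^2\bigl(1+\log^2|r|\bigr)}.
$$
Then $\chi'>0$ and
$$
\chi''(t)=\frac1{t^2\bigl(1+\log^2|t|\bigr)}=\Bigl(\frac{d}{dt}\operatorname{arsinh}\log|t|\Bigr)^2.
$$
Since $0\leq t-r\leq|r|$ in the integral, we have
$$
0<\chi(t)\leq\int_{-\infty}^0\frac{dr}{|r|\bigl(1+\log^2|r|\bigr)}=\pi.
$$

Take $U$ and $u_a$ as in (ii). After shrinking $U$, we embed it in a bounded open subset of $\mathbb C^N$. Lemma \ref{rich}, applied on the manifold $U\cap Y$, gives smooth functions $\tilde u_a$ with
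$$
u_a\leq\tilde u_a\leq\frac{u_a}2,\qquad \dd\tilde u_a\geq-\frac{\beta}{\chi'(u_a/2)}.
$$
We put
$$
g=\sum_a\bigl(\chi(\tilde u_a)+|z|^2\bigr),\qquad
\tau_a=\operatorname{arsinh}\log(-\tilde u_a).
$$
The function $g$ is bounded. As $\chi'$ is increasing, we have $\chi'(\tilde u_a)\dd\tilde u_a\geq-\beta$. Therefore
$$
\dd g\geq\sum_a\chi''(\tilde u_a)\sq{\tilde u_a}=\sum_a\sq{\tau_a}.
$$
Thus every $\tau_a$ is bounded along a path of finite length for $\dd g$. On the other hand, $|\log(-\tilde u_a)-\log(-u_a)|\leq\log2$, so (ii) shows that $\sum_a|\tau_a|\to\infty$ at $U\cap\partial Y$. Hence such a path cannot converge to a point of $U\cap\partial Y$.

Finally, we put $f=\exp(g-\sup g)$. Then $c\leq f\leq1$ for some $c>0$, and
$$
\dd f=f\,\dd g+f^{-1}\sq{f}\geq c\,\dd g+\sq{f}.
$$
This proves the claim.
\end{proof}

The gradient of $f$ is in general unbounded near $\partial Y$. The second inequality in \eqref{self} allows us to cut $f$ off in spite of this.

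\begin{claim}\label{cutoff}
Let $U$ and $f$ be as in Claim \ref{local}, and let $\eta$ be a real smooth function on $X$ with compact support in $U$. Extend $\eta^2f$ by zero to $Y$. Then there is a constant $C\geq0$ such that
$$
\dd(\eta^2f)\geq\tfrac12\eta^2\dd f-C\omega\qquad\text{on }Y.
$$
\end{claim}

\begin{proof}[Proof of Claim]
We have
$$
\dd(\eta^2f)=\eta^2\dd f
+2\eta\sqrt{-1}\,(\partial\eta\wedge\db f+\partial f\wedge\db\eta)
+f\,\dd\eta^2.
$$
Put $\alpha=\eta\,\partial f+4\,\partial\eta$. The inequality $\frac12\sqrt{-1}\,\alpha\wedge\bar\alpha\geq0$ shows that the middle term is at least
$$
-\tfrac12\eta^2\sq{f}-8\sq{\eta}.
$$
By \eqref{self}, we obtain
$$
\dd(\eta^2f)\geq\tfrac12\eta^2\dd f-8\sq{\eta}+f\,\dd\eta^2.
$$
Since $0\leq f\leq1$, the claim follows from \eqref{cut} for $\eta$ and $\eta^2$.
\end{proof}

The set $\partial Y$ is closed in $X$. So we can choose countably many pairs $(U_j,f_j)$, $j\geq1$, as in Claim \ref{local}, and smooth functions $0\leq\eta_j\leq1$ with compact support in $U_j$, such that the family $\{\Supp\eta_j\}$ is locally finite in $X$ and the open sets $\{\eta_j>0\}$ cover $\partial Y$. All the supports can be taken inside a given neighborhood of $\partial Y$.

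Let $C_j$ be the constant of Claim \ref{cutoff} for $\eta_j$ and $f_j$. We choose $\varepsilon_j>0$ with
$$
\varepsilon_j(1+C_j)\leq2^{-j}\min_{\Supp\eta_j}\varepsilon,
$$
and we define
$$
\varphi=\sum_j\varepsilon_j\eta_j^2f_j.
$$
The sum is locally finite, so $\varphi$ is smooth on $Y$. At a point $y$, only the indices with $y\in\Supp\eta_j$ contribute. Hence $0\leq\varphi\leq\varepsilon$, and Claim \ref{cutoff} gives
\begin{equation}\label{lower}
\omega+\dd\varphi\geq(1-\varepsilon)\omega+\frac12\sum_j\varepsilon_j\eta_j^2\dd f_j.
\end{equation}
Every term of the last sum is semipositive. This proves (1) and (2).

Let $\gamma$ be a path in $Y$ converging to $p\in\partial Y$, and take $j$ with $\eta_j(p)>0$. By \eqref{lower}, the form $\omega'$ dominates a positive constant multiple of $\dd f_j$ near $p$. So $\gamma$ has infinite $\omega'$-length by Claim \ref{local}. This proves (3).

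Assume that $\omega$ is complete over $X$. A path of finite $\omega'$-length has finite $\omega$-length, because $\omega'\geq\omega/2$. It therefore converges to a point of $Y\cup\partial Y$, and this point lies in $Y$ by (3). Thus $\omega'$ is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main-cor}]
Put $Y=X\setminus A$. Near a point of $A$, we take holomorphic functions $g_1,\dots,g_r$ with common zero set $A$ and $\sum|g_i|^2<1$. Then (ii) holds with the single function $u=\log\sum|g_i|^2$. In each case, the given form or current restricts to a K\"ahler form on $Y$ satisfying (i). It is complete over $X$ in case (a). In cases (b) and (c), we make it complete over $X$ by Lemma \ref{wp}. Now Theorem \ref{main} applies.
\end{proof}

We end this section with the example announced in the introduction.

\begin{ex}\label{ex}
Let $X=\mathbb C^2\times\mathbb P^1$, a holomorphically convex K\"ahler manifold. Put $N(k)=\lfloor\sqrt{|k|}\rfloor$ for $k\in\mathbb Z$, and consider the entire functions
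$$
a(t)=t\sin\pi t,\qquad
b(t)=\sum_{k\in\mathbb Z}N(k)\Bigl(\frac{\sin\pi(t-k)}{\pi(t-k)}\Bigr)^2.
$$
The squares in this series sum to $1$, and $|N(k)-N(l)|\leq1+\sqrt{|k-l|}$. So $b(t)-N(l)$ is bounded for $|t-l|\leq1$, uniformly in $l\in\mathbb Z$. Hence $|b(t)|\to\infty$ as $t\to\infty$ in the strip $|\operatorname{Im}t|\leq\frac12$. Outside this strip we have $|a(t)|\geq|t|$. Therefore $(a,b):\mathbb C\to\mathbb C^2$ is proper, and
$$
A=\{(a(t),b(t),[1:t])\mid t\in\mathbb C\}
$$
is a closed connected smooth curve in $X$.

For an integer $j\geq1$, the fiber $F_j=\{(0,j)\}\times\mathbb P^1$ meets $A$ in at least $2j+1$ points, given by the integers $t$ with $j^2\leq t<(j+1)^2$. This has two consequences.

First, let $\omega$ be any K\"ahler form on $X$. There is no quasi-psh function $\psi$ with $\dd\psi\geq-\omega$ which is finite outside $A$ and has Lelong numbers at least $c>0$ along $A$. Indeed, restricting such a $\psi$ to $F_j$ would give $\int_{F_j}\omega\to\infty$, whereas this integral is independent of $j$.

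Second, the blow-up of $X$ along $A$ is not K\"ahler. Let $F$ be a fiber of $X\to\mathbb C^2$ disjoint from $A$, and let $\ell$ be a fiber of the exceptional divisor over $A$. The strict transform of $F_j$ is homologous to $F-m_j\ell$ with $m_j\geq2j+1$. A K\"ahler form would have negative integral over it for large $j$.

Nevertheless, $X\setminus A$ has a complete K\"ahler metric by Corollary \ref{main-cor}.
\end{ex}

\section{Applications: existence and injectivity theorems}\label{sec4}

Throughout this section, $X$ is a complex space of pure dimension $n$, $A$ is a nowhere dense closed analytic subset containing $\Sing X$, and $Y=X\setminus A$. We fix a K\"ahler form $\omega$ on $Y$ which is locally bounded below on $X$ and complete over $X$. For example, $(X,\omega)$ may be any complete K\"ahler manifold. The bundles and their metrics are defined only on $Y$, and we assume nothing about their behavior along $A$.

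\begin{prop}[$L^2$ existence theorem]
Let $(E,h)$ be a Nakano semipositive bundle on $Y$, and let $q\geq1$. Let $u$ be a $\db$-closed square integrable $E$-valued $(n,q)$-form with
$$
M=\int_Y\bigl\langle(\sqrt{-1}\Theta(E)\Lambda)^{-1}u,u\bigr\rangle\,dV_\omega<\infty.
$$
Then $u=\db v$ for some $(n,q-1)$-form $v$ with $\|v\|^2\leq M$.
\end{prop}

\begin{proof}
By \cite[Th\'eor\`eme 4.1]{D1}, this holds for every K\"ahler metric on a manifold which admits some complete K\"ahler metric. Theorem \ref{main} provides one on $Y$.
\end{proof}

The next theorem also uses the boundedness of the potential. For a compact manifold $X$, part (1) goes back to Enoki \cite{E}, and to Fujino \cite[Theorem 1.2]{F} for metrics with singularities. Statements like (2) are due to Enoki, Takegoshi \cite{T}, and Demailly--Peternell--Schneider \cite{DPS}.

\begin{thm}[Injectivity and hard Lefschetz theorems]\label{inj}
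Let $(E,h)$ be a Nakano semipositive bundle on $Y$, and let $0\leq q\leq n$.
\begin{itemize}
\item[(1)] Let $(L,h_L)$ be a hermitian line bundle on $Y$ such that
$$
\sqrt{-1}\bigl(\Theta(E)-\delta\operatorname{Id}_E\otimes\Theta(L)\bigr)\geq_{\Nak}0
$$
for some constant $\delta>0$. Let $s$ be a bounded holomorphic section of $L$ which does not vanish identically on any component of $Y$. Then
$$
\times s:\Hb(Y,E;\omega)\to\Hb(Y,E\otimes L;\omega)
$$
is injective.
\item[(2)] Every class in $\Hb(Y,E;\omega)$ is represented by $\omega^q\wedge v$ for some square integrable holomorphic $E$-valued $(n-q)$-form $v$.
\end{itemize}
\end{thm}

We take $\varphi$ and $\omega'$ from Theorem \ref{main} with $\varepsilon=\frac12$. We put $\theta=\dd\varphi$ and $\omega_t=\omega+t\theta$ for $0\leq t\leq1$. Then
\begin{equation}\label{path}
\omega\leq2\omega_t,\qquad t\omega'\leq\omega_t\leq2\omega'.
\end{equation}
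In particular, for $t>0$ the metric $\omega_t$ is complete, it defines the same $L^2$ spaces as $\omega'$, and $\theta$ is bounded with respect to it. By \eqref{mono}, the identity on forms induces a map from reduced cohomology for $\omega$ to reduced cohomology for $\omega'$.

\begin{lem}\label{comp}
If $E$ is Nakano semipositive, then
$$
\Hb(Y,E;\omega)\to\Hb(Y,E;\omega')
$$
is injective.
\end{lem}

In \cite{F}, the corresponding comparison uses a finite Stein covering. Here we instead follow a minimal norm along a family of metrics, in the spirit of \cite{BL}.

\begin{proof}
We may assume $q\geq1$. Since $\varphi$ is bounded, we may replace $h$ with $he^{-\varphi}$ throughout this proof. We write $\|\cdot\|_t$, $\Lambda_t$, and $\db^*_t$ for the norm and the operators defined by $\omega_t$ and $he^{-\varphi}$.

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\theta$ with respect to $\omega$ at a point. In a diagonalizing frame, an $(n,p)$-form $w$ satisfies
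$$
|w|_t^2\,dV_{\omega_t}=\sum_{|J|=p}|w_J|^2\prod_{j\in J}(1+t\lambda_j)^{-1}\,dV_\omega.
$$
Hence $\frac{d}{dt}\|w\|_t^2=-\lla\theta\Lambda_tw,w\rra_t$ for a fixed $w$ and $t>0$. The curvature form of $he^{-\varphi}$ is $\sqrt{-1}\Theta(E,h)+\operatorname{Id}_E\otimes\theta$. So \eqref{nak} and the density of compactly supported forms give
\begin{equation}\label{der}
\frac{d}{dt}\|w\|_t^2\geq-\|\db w\|_t^2-\|\db_t^*w\|_t^2
\end{equation}
at every $t>0$ for which $w\in\Dom\db\cap\Dom\db^*_t$.

Let $u$ be a $\db$-closed $(n,q)$-form with $\|u\|_0<\infty$. For $\mu>0$ and $0<t\leq1$, we put
$$
N_\mu(t)=\min_x\bigl(\|u-\db x\|_t^2+\mu\|x\|_t^2\bigr).
$$
Here $x$ runs over the domain of $\db$ for $\omega_t$, which does not depend on $t>0$. The minimum is attained because the graph of $\db$ is closed. Let $x_t$ be the minimizer and put $y_t=u-\db x_t$. The first variation gives $y_t\in\Dom\db_t^*$ and $\db_t^*y_t=\mu x_t$. Thus $\db y_t=0$, $\db_t^*x_t=0$, and
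$$
\mu\|x_t\|_t^2+\|\db x_t\|_t^2=\lla u,\db x_t\rra_t.
$$
The last equation implies $\|\db x_t\|_t\leq\|u\|_t$. Hence its left side is at most $\|u\|_t^2$, which is at most $2^q\|u\|_0^2$ by \eqref{mono} and \eqref{path}.

The function $N_\mu$ is locally Lipschitz on $(0,1]$. Indeed, for $t$ and $t'$ in a compact subinterval, the two norms differ by a factor $1+O(|t-t'|)$. The function
$$
t'\mapsto\|y_t\|_{t'}^2+\mu\|x_t\|_{t'}^2
$$
dominates $N_\mu$ and agrees with it at $t'=t$. So the two have the same derivative at $t$ whenever $t<1$ and $N_\mu$ is differentiable there. Applying \eqref{der} to $y_t$ and $x_t$, we obtain
$$
N_\mu'(t)\geq-\mu^2\|x_t\|_t^2-\mu\|\db x_t\|_t^2\geq-2^q\mu\|u\|_0^2
$$
for almost every $t$. Therefore
$$
N_\mu(t)\leq N_\mu(1)+2^q\mu\|u\|_0^2\qquad(0<t\leq1).
$$

We let $t\to0$ with $\mu$ fixed. Since $\omega_t\to\omega$ uniformly on compact subsets of $Y$, a subsequence of $(x_t,y_t)$ converges weakly in $L^2_{\mathrm{loc}}$ to a pair $(x,y)$. It satisfies $u=y+\db x$ and
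$$
\|y\|_0^2+\mu\|x\|_0^2\leq N_\mu(1)+2^q\mu\|u\|_0^2.
$$
In particular, $x$ lies in the domain of $\db$ for $\omega$. If the reduced class of $u$ for $\omega'$ is zero, then $N_\mu(1)\to0$ as $\mu\to0$. So $\|u-\db x\|_0$ can be made arbitrarily small, and the reduced class of $u$ for $\omega$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inj}]
We return to the metric $h$. Let $u$ be a $\db$-closed $(n,q)$-form which is square integrable for $\omega$. For $t>0$, let $u_t$ be the harmonic representative of its reduced class for $\omega_t$. We apply \eqref{nak} to $\rho_ku_t$, where $\rho_k$ are cutoff functions for $\omega_t$, and let $k\to\infty$. Since $E$ is Nakano semipositive, we get
\begin{equation}\label{harm}
D'^*u_t=0,\qquad\langle\sqrt{-1}\Theta(E)\Lambda_tu_t,u_t\rangle=0
\end{equation}
at every point of $Y$.

(1) We use Enoki's argument with the metric $\omega'$. By \eqref{harm} and the curvature assumption, $\langle\sqrt{-1}\Theta(L)\Lambda_1u_1,u_1\rangle\leq0$. Put $w=su_1$. This form is square integrable, and
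$$
\db w=0,\qquad D'^*w=0,\qquad
\langle\sqrt{-1}\Theta(E\otimes L)\Lambda_1w,w\rangle\leq0.
$$
So \eqref{nak} for $\rho_kw$ gives
$$
\|\db^*(\rho_kw)\|\leq\|D'^*(\rho_kw)\|\leq\frac Ck\|w\|.
$$
Letting $k\to\infty$, we see that $w$ is harmonic.

Since $s$ is bounded, $w$ represents the reduced class of $su$ for $\omega'$. Suppose that the reduced class of $su$ for $\omega$ is zero. Then its class for $\omega'$ is zero, so $w=0$. Hence $u_1=0$, and Lemma \ref{comp} shows that the class of $u$ for $\omega$ is zero.

(2) Write $u_t=\omega_t^q\wedge v_t$ with an $E$-valued $(n-q,0)$-form $v_t$. The form $v_t$ is a constant multiple of the Hodge star of $u_t$, so the first equation in \eqref{harm} says that $v_t$ is holomorphic. We have
$$
q!\,\|v_t\|_{\omega_t}=\|u_t\|_{\omega_t}\leq\|u\|_{\omega_t}\leq2^{q/2}\|u\|_\omega.
$$
By Montel's theorem, $v_t$ converges locally uniformly to a holomorphic form $v$ along some sequence $t\to0$. By Fatou's lemma, $v$ and $\omega^q\wedge v$ are square integrable for $\omega$.

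By \eqref{mono} and \eqref{path}, the forms $u_t$ are bounded in the $L^2$ space of $\omega'$. So they converge weakly there to $\omega^q\wedge v$ along the same sequence. Each $u-u_t$ lies in $\overline{\operatorname{Im}\db}$ for $\omega'$, which is weakly closed. Thus $u-\omega^q\wedge v$ has zero reduced class for $\omega'$. By Lemma \ref{comp}, it has zero reduced class for $\omega$.
\end{proof}

\end{document}
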